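\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sub}{\hookrightarrow}
\newcommand{\quo}{\twoheadrightarrow}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dim}{\mathbf{dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
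\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Free resolutions of 1-step orbit closures of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\H{o}rincz and Weyman proved that 1-step orbit closures of Dynkin quivers are normal with rational singularities, and that the Kempf--Lascoux--Weyman complex is their minimal free resolution. We determine how far this extends to arbitrary quivers. For a 1-step representation $V$, the conclusion holds for all powers $V^n$ if and only if no imaginary Schur root satisfies a certain system of inequalities. If such roots exist, then for large $n$ the orbit closure of $V^n$ is neither normal nor Cohen--Macaulay, and its normalization has rational singularities exactly when all these roots are isotropic. It follows that, over any quiver, a representation whose Ext-quiver is a source-sink Dynkin quiver has an orbit closure with rational singularities. We also construct a 1-step orbit closure that is normal but not Cohen--Macaulay.
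\end{abstract}

\vspace*{5mm}

\section*{Introduction}

The singularities of orbit closures of quiver representations depend strongly on the quiver (see \cite{expo} for a survey). In types $\mathbb{A}$ and $\mathbb{D}$ they are rational \cite{orb1,orb2}. An orbit closure is called \emph{1-step} if it consists of all representations that have a subrepresentation of a fixed dimension vector. Extending work of Sutar \cite{sutar}, L\H{o}rincz and Weyman \cite[Theorem 3.6]{LW} showed that 1-step orbit closures of Dynkin quivers are normal with rational singularities, and that the complex $F_\bullet$ given by the Kempf--Lascoux--Weyman technique is their minimal free resolution. For extended Dynkin quivers they obtained a corresponding statement about normalizations \cite[Theorem 3.7]{LW}. On the negative side, Zwara \cite{zwara} found an orbit closure of the Kronecker quiver that is neither unibranch nor Cohen--Macaulay, and Chindris \cite{chindris} carried this example over to other quivers of infinite type. Twists of $F_\bullet$ by line bundles were studied for generalized Kronecker quivers by Fei \cite{fei}.

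The proofs in \cite{sutar,LW} rely on the Euler form being positive (semi-)definite. In this paper the quiver is arbitrary. To a 1-step representation $V$ we attach a set of imaginary Schur roots, defined by inequalities in the Euler product, which we call \emph{obstructions}. The main result (Theorem \ref{thm:tri}) is the following trichotomy for the direct sums $V^n$.
\begin{itemize}
\item If there is no obstruction, then every $\overline{\orb}_{V^n}$ is normal with rational singularities, and is minimally resolved by $F_\bullet$.
\item If there are obstructions and all of them are isotropic, then the same holds for the normalizations, but for large $n$ the variety $\overline{\orb}_{V^n}$ is neither normal nor Cohen--Macaulay.
\item Otherwise, for large $n$ the variety $\overline{\orb}_{V^n}$ is neither normal nor Cohen--Macaulay, and its normalization does not have rational singularities.
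\end{itemize}
So in both theorems of \cite{LW} the hypothesis on the quiver is replaced by a condition on the representation, and this condition is necessary and sufficient once powers are allowed. In particular, the $\overline{\orb}_{V^n}$ are all normal if and only if they are all Cohen--Macaulay, if and only if they all have rational singularities. For a single orbit closure this equivalence is false (Example \ref{ex:normal}). For a single orbit closure we give a finite sufficient test for any quiver, and an exact criterion only for extended Dynkin quivers. We do not treat orbit closures that are not 1-step.

Section \ref{sec:quiv} collects facts on general representations. There we show that every 1-step orbit closure is the birational image of an incidence variety (Proposition \ref{prop:red}), and we define obstructions (Definition \ref{def:obs}).

In Section \ref{sec:geom} we move the geometric technique from a product of Grassmannians to a tower of Grassmann bundles. The advantage is that no partition has to be compared with its conjugate, so the combinatorics can be translated into Hermitian matrices.

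Section \ref{sec:main} contains the main technical result (Theorem \ref{thm:main}). Like \cite[Theorem 3.5]{LW}, on which it is modelled, it bounds homological degrees from below by the Euler form of a dimension vector. The new point is that this vector satisfies two semistability conditions. This gives the finite test (Theorem \ref{thm:test}).

In Section \ref{sec:conv} we use an obstruction to construct quiver Grassmannians that are disconnected, or that have a component with trivial canonical bundle. This completes the trichotomy.

Section \ref{sec:ex} is devoted to special cases: representations with a source-sink Dynkin Ext-quiver (Corollary \ref{cor:ext}), extended Dynkin quivers (Theorem \ref{thm:tame}), and examples.

\section{Quivers and reduced pairs}\label{sec:quiv}

The results hold over any algebraically closed field of characteristic $0$. By the Lefschetz principle we may and do work over $\C$. Our notation follows \cite{LW}. Thus $Q$ is a finite quiver, an arrow $a$ goes from $ta$ to $ha$, and
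\[\eu{b}{c}=\sum_{x\in Q_0}b_xc_x-\sum_{a\in Q_1}b_{ta}c_{ha},\qquad E_Q(b)=\eu{b}{b}.\]
We write $\epsilon_x$ for the unit vector at $x$. A representation $M$ is \emph{rigid} if $\Ext(M,M)=0$, that is, if its orbit is open. It is a \emph{brick} if $\End(M)=\C$. An \emph{imaginary Schur root} is the dimension vector $u$ of a non-rigid brick. It satisfies $E_Q(u)\le0$, and it is \emph{isotropic} if $E_Q(u)=0$. We denote by $\hom(b,c)$ and $\ext(b,c)$ the minimal (that is, generic) dimensions of $\Hom$ and $\Ext$ on $\Rep(Q,b)\times\Rep(Q,c)$.

Let $\alpha=\beta+\gamma$, and let $Z=Z(Q,\beta\subset\alpha)$ be the variety of pairs $(X,R)$, where $X\in\Rep(Q,\alpha)$ and $R\subset X$ is a subrepresentation of dimension vector $\beta$. For a parabolic subgroup $P$ we have
\begin{equation}\label{eq:Z}
Z=\GL(\alpha)\times_P\Big(\Rep(Q,\beta)\times\Rep(Q,\gamma)\times\prod_{a}\Hom(\C^{\gamma_{ta}},\C^{\beta_{ha}})\Big).
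\end{equation}
Let $Y=Y(\beta,\gamma)$ be the image of the projection $q:Z\to\Rep(Q,\alpha)$. A representation $V$ is \emph{1-step} if $\overline{\orb}_V=Y(\beta,\gamma)$ for some $\beta,\gamma$. If $q$ is surjective we write $\beta\sub\alpha$ and $\alpha\quo\gamma$. Both relations are transitive.

We use the following facts from Schofield's paper \cite[Sections 3 and 5]{scho}.
\begin{itemize}
\item[(S1)] The kernel and cokernel of $dq$ at $(X,R)$ are $\Hom(R,X/R)$ and $\Ext(R,X/R)$. By generic smoothness, $Y$ has codimension $\ext(\beta,\gamma)$ and the general fiber of $Z\to Y$ has dimension $\hom(\beta,\gamma)$. Moreover, every subrepresentation $R$ of a general $X\in\Rep(Q,\alpha)$ satisfies $\Dim R\sub\alpha$ and $\Ext(R,X/R)=0$.
\item[(S2)] For all dimension vectors $b,c$,
\[\ext(b,c)=\max_{d\sub b}-\eu{d}{c}=\max_{c\quo d}-\eu{b}{d},\qquad
\hom(b,c)=\max_{b\quo d}\eu{d}{c}=\max_{d\sub c}\eu{b}{d}.\]
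\item[(S3)] Let $f$ be the rank vector of a general morphism between general representations of dimension vectors $b$ and $c$. Then $b\quo f\sub c$ and $\ext(b,c)=-\eu{b-f}{c-f}$.
\item[(S4)] Suppose $\beta\sub\alpha$, and fix dense open invariant subsets of $\Rep(Q,\beta)$ and $\Rep(Q,\gamma)$. Then a general $X$ has a subrepresentation $R$ such that $R$ and $X/R$ lie in these subsets. (This follows from (\ref{eq:Z}).)
\end{itemize}

\begin{definition}
The pair $(\beta,\gamma)$ is \emph{reduced} if there are rigid representations $U,W$ of dimension vectors $\beta,\gamma$ with $\Hom(U,W)=0$. The letters $U,W$ keep this meaning throughout.
\end{definition}

Multiples of a reduced pair are reduced.

\begin{proposition}\label{prop:red}
If $(\beta,\gamma)$ is reduced, then $q:Z\to Y$ is birational. For every 1-step representation $V$ there is a reduced pair with $\overline{\orb}_V=Y(\beta,\gamma)$. For any such pair, $\overline{\orb}_{V^n}=Y(n\beta,n\gamma)$ for all $n\ge1$.
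\end{proposition}

\begin{proof}
If the pair is reduced, $q$ is generically finite. So for general $X\in Y$ every $R\in q^{-1}(X)$ satisfies $R\cong U$ and $X/R\cong W$. Two such points $R,R'$ coincide, because $\Hom(R,X/R')=0$.

Now write $\overline{\orb}_V=Y(\beta,\gamma)$ with $\beta$ minimal, and take $f$ as in (S3). Since $\beta-f\sub\beta$, we have $Y(\beta,\gamma)\subset Y(\beta-f,\gamma+f)$. From $\ext(f,\gamma-f)=0$ we get $\ext(2f,\gamma-f)=0$, that is, $\gamma+f\quo\gamma-f$. Hence
\[\ext(\beta-f,\gamma+f)\ge-\eu{\beta-f}{\gamma-f}=\ext(\beta,\gamma),\]
and the two irreducible varieties are equal by (S1). By minimality $f=0$, so $\hom(\beta,\gamma)=0$. Thus $\dim Z=\dim\orb_V$, and $Z$ has a dense orbit. By (\ref{eq:Z}) so do $\Rep(Q,\beta)$ and $\Rep(Q,\gamma)$, and the pair is reduced.

Finally, $\overline{\orb}_{V^n}\subset Y(n\beta,n\gamma)$, and both have codimension $n^2\dim\Ext(V,V)=-n^2\eu{\beta}{\gamma}$.
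\end{proof}

Let $Q^\circ$ be the full subquiver on the vertices $x$ with $\beta_x>0$ and $\gamma_x>0$. If $(\beta,\gamma)$ is reduced, then $Q^\circ$ has no oriented cycles, since the trace of a cycle would be a non-constant invariant on $\Rep(Q,\beta)$.

\medskip
\noindent\textbf{Convention.} An arrow $a$ with $\beta_{ta}=0$ or $\gamma_{ha}=0$ only multiplies $Z$ and $Y$ by an affine space. Deleting it preserves reducedness, as well as the spaces $\Hom(U,W)$ and $\Ext(U,W)$. In the proofs we delete all such arrows, and all vertices with $\alpha_x=0$. Then a vertex outside $Q^\circ$ is either a source with $\gamma_x=0$ or a sink with $\beta_x=0$. We always assume that $Q^\circ$ has no oriented cycles, so that after the deletion $Q$ has none.
\medskip

Let $\tau$ be the Auslander--Reiten translation of $Q$ (see \cite{elements}). The functor $\tau$ is left exact, $\tau^{-1}$ is right exact, and there are natural isomorphisms
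\begin{equation}\label{eq:AR}
\Ext(M,N)^*\cong\Hom(N,\tau M)\cong\Hom(\tau^{-1}N,M).
\end{equation}
If $M$ has no projective summand and $u=\Dim M$, then $\tau u:=\Dim\tau M$ is determined by
\begin{equation}\label{eq:cox}
\eu{c}{\tau u}=-\eu{u}{c}\quad\text{for all }c.
\end{equation}
The translation permutes the non-rigid bricks. As $E$ runs through the bricks whose dimension vector is a given imaginary Schur root, $\tau E$ varies algebraically: it is the kernel, of constant dimension, obtained by applying the Nakayama functor to the standard projective resolution of $E$. We write $\tau_\circ$ for the translation of $Q^\circ$.

\begin{definition}\label{def:obs}
An \emph{obstruction} for a reduced pair $(\beta,\gamma)$ is an imaginary Schur root $u$ of $Q^\circ$ such that
\[\eu{d}{\gamma}<0\ \text{ whenever } u\quo d\neq0,\qquad\quad \eu{\beta}{d}<0\ \text{ whenever } 0\ne d\sub\tau_\circ u.\]
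The Euler products are those of $Q$.
\end{definition}

The set of obstructions is not affected by the convention, nor by passing to $(n\beta,n\gamma)$. A more intrinsic description is given in Proposition \ref{prop:intr}.

For a reduced pair, let $\cT$ be the class of representations whose non-zero quotients $N$ all satisfy $\eu{\Dim N}{\gamma}<0$. Let $\cF$ be the class of those whose non-zero subrepresentations $N$ all satisfy $\eu{\beta}{\Dim N}<0$. Both conditions are open. The next two lemmas are standard.

\begin{lemma}\label{lem:tors}
The class $\cT$ consists of the quotients of powers of $\tau^{-1}W$, and $\cF$ consists of the subrepresentations of powers of $\tau U$. If $E\in\cT$ and $\Ext(N,W)=0$, then $\Hom(E,N)=0$. In particular $\Hom(E,W)=0$ for $E\in\cT$, and dually $\Hom(U,G)=0$ for $G\in\cF$.
\end{lemma}

\begin{proof}
By (\ref{eq:AR}), $T=\tau^{-1}W$ is rigid and $\Hom(T,W)=0$. A non-zero quotient $N$ of a power of $T$ has $\Hom(N,W)=0$ and $\Ext(N,W)\ne0$. So all quotients of powers of $T$ lie in $\cT$. Conversely, let $E\in\cT$, and let $E'\subset E$ be the sum of the images of all maps $T\to E$. Then $\Ext(T,E')=0$, so $\Hom(T,E/E')=0$, and so $\Ext(E/E',W)=0$. This forces $E'=E$. The claim on $\cF$ is dual, and the rest follows from (\ref{eq:AR}).
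\end{proof}

\begin{lemma}\label{lem:brick}
If $J$ is a non-rigid brick, then $\Hom(J,J')=0$ for general $J'\in\Rep(Q,\Dim J)$.
\end{lemma}

\begin{proof}
Otherwise the spaces $\Hom(J,J')$ form a line bundle near $J'=J$. A local generator is an isomorphism at $J$, hence near $J$. Then the orbit of $J$ is open, a contradiction.
\end{proof}

\section{The geometric technique on a tower of Grassmannians}\label{sec:geom}

Here $(\beta,\gamma)$ need not be reduced. Put $V_x=\C^{\alpha_x}$ and $A=\C[\Rep(Q,\alpha)]$. Let $\cR_x$ and $\cQ_x$ be the tautological subbundle and quotient bundle on $\Gr(\beta,\alpha)=\prod_x\Gr(\beta_x,V_x)$, and let $\xi=\bigoplus_a\cR_{ta}\otimes\cQ_{ha}^*$. By \cite[Theorem 5.1.2]{jerzy} there is a minimal complex of graded free $A$-modules with
\[F_i=\bigoplus_{j\ge0}H^j\Big(\Gr(\beta,\alpha),\bigwedge^{i+j}\xi\Big)\otimes A(-i-j),\qquad H_{-i}(F_\bullet)=H^i(Z,\orb_Z).\]
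Its terms are computed by Bott's theorem, as explained in \cite[Section 2]{LW}. We need the following form of \cite[Theorem 2.1]{LW}.

\begin{lemma}\label{lem:basic}
Suppose that $H^i(Z,\orb_Z)=0$ for all $i>0$.
\begin{itemize}
\item[(a)] If $q$ is birational onto $Y$, then the normalization of $Y$ has rational singularities, and $F_\bullet$ is the minimal free resolution of its coordinate ring.
\item[(b)] If $A\to H^0(Z,\orb_Z)$ is surjective, then $Y$ is normal with rational singularities, and $F_\bullet$ is the minimal free resolution of $\C[Y]$.
\end{itemize}
\end{lemma}

\begin{proof}
By minimality, $F_\bullet$ is the minimal free resolution of the normal domain $H^0(Z,\orb_Z)$. The spectrum of this ring has rational singularities by \cite[Theorem 1]{kovacs}. It is the normalization of $Y$ in case (a), and $Y$ itself in case (b).
\end{proof}

We compute the cohomology of $\orb_Z$ from a different embedding of $Z$. Put $\cW_x=0$ if $\gamma_x=0$, and $\cW_x=V_x$ if $\beta_x=0$. Order the vertices of $Q^\circ$ so that $ta<ha$ for all its arrows. Running through them in increasing order, form at each vertex $x$ the Grassmann bundle of rank $\gamma_x$ quotients
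\[\cE_x:=V_x\oplus\bigoplus_{ha=x}\cW_{ta}\quo\cW_x.\]
The resulting tower $B$ is a quiver flag variety in the sense of \cite{craw}. For $x\in Q_0^\circ$ put
\[r_x=\beta_x+\sum_{ha=x}\gamma_{ta},\qquad p_x=\sum_{ha=x}\alpha_{ta},\qquad m_x=\sum_{ta=x,\ ha\notin Q_0^\circ}\gamma_{ha}.\]
Then $r_x>0$ is the rank of the kernel of $\cE_x\to\cW_x$, and
\begin{equation}\label{eq:rp}
r_x-p_x=\eu{\beta}{\epsilon_x}.
\end{equation}
On $B$ we consider the bundles
\[\eta=\bigoplus_{a\in Q_1}V_{ta}\otimes\cW_{ha}^*,\qquad
\zeta=\bigoplus_{ta\in Q_0^\circ,\ ha\notin Q_0^\circ}\cW_{ta}\otimes V_{ha}^*.\]
Up to a trivial summand, $\eta$ is $\bigoplus_{x\in Q^\circ_0}(\cW_x^*)^{p_x}$, while $\zeta=\bigoplus_{x\in Q_0^\circ}\cW_x^{m_x}$.

\begin{proposition}\label{prop:ss}
There is a spectral sequence
\[E_1^{-t,j}=H^j\Big(B,\bigwedge^t\eta\otimes\Sym\zeta\Big)\otimes A\ \Longrightarrow\ H^{j-t}(Z,\orb_Z).\]
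The image of $E_1^{0,0}$ in $H^0(Z,\orb_Z)$ equals the image of $A$.
\end{proposition}

\begin{proof}
Let $B'$ be the total space of $\zeta^*$. On $B'$ the bundles $\cW_x$ form a representation $\cW$ of $Q$, and we have tautological maps $\pi_x:V_x\to\cW_x$ (the identity if $\beta_x=0$). On $\Rep(Q,\alpha)\times B'$ consider the section
\[\big(\pi_{ha}X(a)-\cW(a)\pi_{ta}\big)_{a\in Q_1}\]
of $\eta^*$. It vanishes exactly when $\pi$ is a morphism of representations. In that case every $\pi_x$ is surjective, by induction on $x$. The open set where all $\pi_x$ are surjective is a vector bundle over $\Gr(\beta,\alpha)$, with fiber coordinates $X(a)$ and $\cW(a)$. On each fiber the section is linear and surjective. So its zero scheme is smooth of the expected codimension, and $(X,\cW,\pi)\mapsto(X,\ker\pi)$ identifies it with $Z$. The Koszul resolution gives the spectral sequence.

Let $P_x$ be the direct sum of the spaces $V_y$ over all paths in $Q^\circ$ from a vertex $y$ to $x$. There is a natural map $P_x\to\cW_x$. We claim that $\Phi((P_x)_x)\to H^0(B,\Phi((\cW_x)_x))$ is surjective for every polynomial functor $\Phi$ of several variables. Indeed, let $x$ be the last vertex. By the Borel--Weil theorem, the direct image of $\Phi(\dots,\cW_x)$ under the last Grassmann bundle is a split quotient of $\Phi(\dots,\cE_x)$. The latter is a polynomial functor of the earlier bundles, so the claim follows by induction.

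Hence $H^0(B,\Sym\zeta)$ is generated by the entries of the matrices $\cW(a_l)\cdots\cW(a_1)\pi_{ta_1}$, for paths $a_l\cdots a_1$ from $Q^\circ$ to a sink outside $Q^\circ$. On $Z$ these are the entries of $X(a_l)\cdots X(a_1)$.
\end{proof}

Only the following case of Bott's theorem \cite[Corollary 4.1.9]{jerzy} is needed. Weights may have negative entries.

\begin{lemma}\label{lem:bott}
Let $\cE\quo\cW$ be the tautological quotient on a Grassmann bundle, with kernel of rank $r>0$, and let $\nu$ be a non-increasing weight. All direct images of $S_\nu\cW^*$ vanish unless there is an $s$ with $0\le s\le\rank\cW$ such that
\[\nu_i\ge r+s\ \text{ for } i\le s,\qquad \nu_i\le s\ \text{ for } i>s.\]
In that case the only non-zero direct image is $S_{\hat\nu}\cE^*$, in degree $rs$, where
\[\hat\nu=(\nu_1-r,\dots,\nu_s-r,\underbrace{s,\dots,s}_{r},\nu_{s+1},\nu_{s+2},\dots).\]
\end{lemma}

\section{Minimal free resolutions and admissible vectors}\label{sec:main}

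We begin with a lemma and a definition. Suppose that an irreducible representation of a compact connected Lie group, restricted to a closed connected subgroup, contains a given irreducible representation. Then the coadjoint orbit of the second highest weight lies in the projection of the coadjoint orbit of the first \cite{heck,bs}. For unitary groups this reads as follows.

\begin{lemma}\label{lem:herm}
\begin{itemize}
\item[(a)] If $S_\nu\C^l$ occurs in $\bigotimes_iS_{\kappa(i)}\C^l$, then $\operatorname{diag}(\nu)$ is a sum of Hermitian matrices with spectra $\kappa(i)$.
\item[(b)] If $\bigotimes_iS_{\kappa(i)}\C^{l_i}$ occurs in the restriction of $S_\nu(\bigoplus_i\C^{l_i})$ to $\prod_i\GL(l_i)$, then there is a Hermitian matrix with spectrum $\nu$ whose diagonal blocks have spectra $\kappa(i)$.
\end{itemize}
\end{lemma}

\begin{definition}\label{def:adm}
A non-zero dimension vector $s\le\gamma$ supported on $Q^\circ$ is \emph{admissible} for $(\beta,\gamma)$ if
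\begin{itemize}
\item[(A)] $\eu{\beta}{d}+\eu{d}{s}\le0$ for all $d\sub s$, and
\item[(B)] $\eu{d}{s}\ge0$ for all $d\sub\gamma-s$ that are supported on $Q^\circ$.
\end{itemize}
\end{definition}

There are finitely many admissible vectors, and they can be listed using the recursion in (S2).

\begin{theorem}\label{thm:main}
If $H^j(B,\bigwedge^t\eta\otimes\Sym\zeta)\ne0$ and $j>0$, then there is an admissible vector $s$ with
\[t-j\ge E_Q(s).\]
\end{theorem}

\begin{proof}
In this proof $x$ and $a$ run over the vertices and arrows of $Q^\circ$. Decompose the bundle by Cauchy's formulas and push it down the tower, starting from the last vertex. At each step apply Lemma \ref{lem:bott}, and decompose the result along the direct sum defining $\cE_x$. Since $H^j\neq0$, we obtain the following data.
\begin{itemize}
\item Partitions $\sigma(x)$, coming from $\bigwedge^t\eta$, with parts at most $p_x$ and $\sum_x|\sigma(x)|\le t$.
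\item Partitions $\omega(x)$, coming from $\Sym\zeta$, with at most $m_x$ non-zero parts.
\item Weights $\nu(x)$ and $\kappa(a)$ such that $S_{\nu(x)}\cW_x^*$ occurs in
\[S_{\sigma(x)}\cW_x^*\otimes S_{\omega(x)}\cW_x\otimes\bigotimes_{ta=x}S_{\kappa(a)}\cW_x^*.\]
\item Integers $s_x$ attached to $\nu(x)$ by Lemma \ref{lem:bott}, with $j=\sum_xr_xs_x$. The external product $\bigotimes_{ha=x}S_{\kappa(a)}\cW_{ta}^*$, tensored with some Schur module of $V_x^*$, occurs in $S_{\hat\nu(x)}\cE_x^*$.
\end{itemize}
The vector $s=(s_x)$ satisfies $s\le\gamma$, and it is non-zero because $j>0$.

By Lemma \ref{lem:herm}(a) we have an identity of Hermitian operators on $\C^{\gamma_x}$,
\begin{equation}\label{eq:H}
H_x:=\operatorname{diag}(\nu(x))=\Sigma_x-\Omega_x+\sum_{ta=x}K_a,
\end{equation}
where $\Sigma_x,\Omega_x,K_a$ have spectra $\sigma(x),\omega(x),\kappa(a)$. By Lemma \ref{lem:herm}(b), after conjugating by a block diagonal unitary matrix, there is a Hermitian operator $\hat H_x$ on $V_x\oplus\bigoplus_{ha=x}\C^{\gamma_{ta}}$ with spectrum $\hat\nu(x)$ whose diagonal block at $a$ is $K_a$.

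Let $L_x\subset\C^{\gamma_x}$ be spanned by the first $s_x$ basis vectors. The eigenvalues of $\hat H_x-s_x$ are the numbers $\nu(x)_i-r_x-s_x\ge0$ for $i\le s_x$, the numbers $\nu(x)_i-s_x\le0$ for $i>s_x$, and zeros. Hence $\hat H_x-s_x=f^*f-g^*g$ for linear maps $f$ to $L_x$ and $g$ to $L_x^\perp$ with
\[ff^*=(H_x-r_x-s_x)|_{L_x},\qquad gg^*=(s_x-H_x)|_{L_x^\perp}.\]
Let $f_a:\C^{\gamma_{ta}}\to L_{ha}$ and $g_a:\C^{\gamma_{ta}}\to L_{ha}^\perp$ be the blocks of these maps. Then
\begin{equation}\label{eq:K}
\begin{gathered}
K_a=s_{ha}+f_a^*f_a-g_a^*g_a,\\
H_x|_{L_x}\ge r_x+s_x+\sum_{ha=x}f_af_a^*,\qquad H_x|_{L_x^\perp}\le s_x-\sum_{ha=x}g_ag_a^*.
\end{gathered}
\end{equation}
We now take traces over subrepresentations, as in King's moment map criterion for semistability \cite{king}. Norms are Hilbert--Schmidt norms.

The spaces $L_x$ and the restrictions of the $f_a$ form a representation of dimension vector $s$. Take a subrepresentation of dimension vector $d$, and let $\Pi_x$ be the orthogonal projections onto its spaces. By (\ref{eq:H}) and (\ref{eq:K}),
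\[(r_x+s_x)d_x+\sum_{ha=x}\|\Pi_xf_a\|^2\le\tr(\Pi_xH_x)\le\tr(\Pi_x\Sigma_x)+\sum_{ta=x}\big(s_{ha}d_x+\|f_a\Pi_x\|^2\big).\]
Since $f_a\Pi_{ta}=\Pi_{ha}f_a\Pi_{ta}$, we have $\|f_a\Pi_{ta}\|\le\|\Pi_{ha}f_a\|$. Summing over $x$ gives
\[\sum_xr_xd_x+\eu{d}{s}\le\sum_x\tr(\Pi_x\Sigma_x)\le\min\Big(t,\ \sum_xp_xd_x\Big).\]
For $d=s$ the first bound reads $j+E_Q(s)\le t$. The second bound, together with (\ref{eq:rp}), gives (A).

Next, the spaces $L_x^\perp$ and the restrictions of the $g_a$ form a representation of $Q^\circ$. Since $\rank\Omega_x\le m_x$, we can extend it to a representation $C$ of $Q$ with dimension vector $\gamma-s$, in such a way that the arrows leaving $Q^\circ$ at $x$ have common kernel $L_x^\perp\cap\ker\Omega_x$. Let $d\sub\gamma-s$ be supported on $Q^\circ$. Then $C$ has a subrepresentation of dimension vector $d$, and its orthogonal projections satisfy $\Omega_x\Pi_x=0$. Therefore
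\[\sum_{ta=x}\big(s_{ha}d_x-\|g_a\Pi_x\|^2\big)\le\tr(\Pi_xH_x)\le s_xd_x-\sum_{ha=x}\|\Pi_xg_a\|^2.\]
Summing over $x$ and using $\|g_a\Pi_{ta}\|\le\|\Pi_{ha}g_a\|$, we get $\eu{d}{s}\ge0$. This is (B).
\end{proof}

\begin{theorem}\label{thm:test}
Let $Q$ be any quiver, and let $\beta,\gamma$ be dimension vectors such that $Q^\circ$ has no oriented cycles.
\begin{itemize}
\item[(a)] If $E_Q(s)>0$ for every admissible $s$, then $Y(\beta,\gamma)$ is normal with rational singularities, and $F_\bullet$ is the minimal free resolution of its coordinate ring.
\item[(b)] If $H^i(Z,\orb_Z)\ne0$ for some $i>0$, then $E_Q(s)\le-i$ for some admissible $s$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows from Proposition \ref{prop:ss} and Theorem \ref{thm:main}. Under the hypothesis of (a), the only non-zero term $E_1^{-t,j}$ with $j\ge t$ is $E_1^{0,0}$. So $\orb_Z$ has no higher cohomology and $A\to H^0(Z,\orb_Z)$ is surjective, and Lemma \ref{lem:basic}(b) applies.
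\end{proof}

Part (a) contains \cite[Theorem 3.6]{LW}. For instance, it applies whenever $Q^\circ$ is a union of Dynkin quivers, whatever the rest of $Q$ is.

For reduced pairs we now pass from admissible vectors to obstructions. The next lemma is where rigidity is used.

\begin{lemma}\label{lem:strict}
Let $(\beta,\gamma)$ be reduced. If $\eu{\beta}{d}+\eu{d}{w}\le0$ for all $d\sub w$, then $\eu{\beta}{d}<0$ whenever $0\ne d\sub w$. Dually, if $\eu{d}{\gamma}+\eu{u}{d}\le0$ for all $u\quo d$, then $\eu{d}{\gamma}<0$ whenever $u\quo d\ne0$.
\end{lemma}

\begin{proof}
Suppose the first claim fails, and take a minimal non-zero $e\sub w$ with $\eu{\beta}{e}\ge0$. By minimality $\eu{\beta}{e-d}\ge0$ for all $d\sub e$, so $\ext(\beta,e)=0$ by (S2). Since $\ext(e,w-e)=0$, we have $\eu{d}{w-e}\ge0$ for $d\sub e$. Hence
\begin{equation}\label{eq:e}
\eu{\beta}{d}+\eu{d}{e}\le0\quad\text{for all } d\sub e.
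\end{equation}

Add to $Q$ a new source with one arrow to every old vertex, and work over this larger quiver. Let $P$ be the indecomposable projective at the new vertex; it is non-zero at every vertex. A representation $G$ of dimension vector $e$ has no injective summand, as it vanishes at the new vertex. So $u=\Dim\tau^{-1}G$ is non-zero and satisfies $\tau u=e$. Choose $l$ so large that $b=\beta+l\Dim P-u\ge0$. By (\ref{eq:cox}) and (\ref{eq:e}) we have $\eu{b}{d}\le0$ for all $d\sub e$, so $\hom(b,e)=0$. Taking $G$ general and applying (\ref{eq:AR}), we obtain
\[\ext(u,b)=0,\qquad \Hom(\tau^{-1}G,U\oplus P)=\Ext(U\oplus P,G)^*=0.\]
By (S4), a general representation $\tilde U$ of dimension vector $\beta+l\Dim P$ therefore has a subrepresentation $E$ of dimension vector $u$ with $\Hom(E,U\oplus P)=0$. But $\ext(l\Dim P,\beta)=0$, so by (S4) there is also an exact sequence $0\to P^l\to\tilde U\to U\to0$. Thus $\Hom(E,\tilde U)=0$, which is absurd.
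\end{proof}

\begin{proposition}\label{prop:obs}
Let $(\beta,\gamma)$ be reduced, and let $s$ be admissible for $(n\beta,n\gamma)$ with $E_Q(s)\le0$. Then there is an obstruction. If $E_Q(s)<0$, there is a non-isotropic one.
\end{proposition}

\begin{proof}
We may assume $n=1$. Let $s=\sum_iw_i$ be the canonical decomposition \cite{kac}, so the $w_i$ are dimension vectors of bricks and $\ext(w_i,w_j)=0$ for $i\ne j$. Then $E_Q(s)\ge\sum_iE_Q(w_i)$. Hence some summand $w$ is an imaginary Schur root, which can be taken non-isotropic if $E_Q(s)<0$. We have $\ext(w,s-w)=\ext(s-w,w)=0$. Let $u$ be the imaginary Schur root of $Q^\circ$ with $\tau_\circ u=w$; then $E_Q(u)=E_Q(w)$. We show that $u$ is an obstruction.

If $d\sub w$, then $d\sub s$ and $\eu{d}{s-w}\ge0$. So (A) gives $\eu{\beta}{d}+\eu{d}{w}\le0$, and Lemma \ref{lem:strict} gives the second condition of Definition \ref{def:obs}.

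Let $C$ be general of dimension vector $\gamma-s$, let $C_0$ be its largest subrepresentation supported on $Q^\circ$, and put $c=\Dim C_0$. Then $c\sub\gamma-s$, so $\ext(c,s)=0$ by (B) and (S2). Since $s\quo w$, also $\ext(c,w)=0$. Fix a general brick $G$ of dimension vector $w$. As $C_0$ is the only subrepresentation of $C$ with dimension vector $c$, (S4) allows us to assume $\Ext(C_0,G)=0$. Choose $G'$ of dimension vector $s-w$ with $\Ext(G',G)=0$. By (\ref{eq:AR}) for $Q^\circ$,
\[\Hom(\tau_\circ^{-1}G,\,C\oplus G')=\Hom(\tau_\circ^{-1}G,\,C_0\oplus G')=0.\]
So $\hom(u,\gamma-w)=0$. For $u\quo d$ this gives $\eu{d}{\gamma}+\eu{u}{d}=\eu{d}{\gamma-w}\le0$. Lemma \ref{lem:strict} now gives the first condition of Definition \ref{def:obs}.
\end{proof}

\section{Obstructions and the trichotomy}\label{sec:conv}

In this section $(\beta,\gamma)$ is reduced. A variety is \emph{unibranch} if its normalization map is bijective.

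\begin{lemma}\label{lem:branch}
Let $U_1,W_1$ have dimension vectors $\beta,\gamma$, with $\Hom(U_1,W_1)=0$. Suppose that a non-zero quotient of $U_1$ has the same dimension vector as a subrepresentation of $W_1$. Then $Y$ is not unibranch and does not satisfy Serre's condition $S_2$.
\end{lemma}

\begin{proof}
Let $U_1/K$ and $N\subset W_1$ be the quotient and the subrepresentation, and put $X_1=U_1\oplus W_1$. The fiber $q^{-1}(X_1)$ contains the two points $U_1$ and $K\oplus N$, and the first is isolated by (S1). The map from $Z$ to the normalization $\tilde Y$ is proper and birational, so it has connected fibers. Hence $X_1$ has at least two preimages in $\tilde Y$.

Let $Z'\subset Z$ be the open set where $\Hom(R,X/R)=0$. On $Z'$ the map $q$ is unramified, so $Z'\to\tilde Y$ is an open immersion by Zariski's main theorem. Let $\Delta\subset Z'$ be the set of points that are not alone in their fiber of $q$. If $z\in Z'\setminus\Delta$, then the fiber through $z$ is a reduced point. So $q$ is a closed immersion over a neighborhood of $q(z)$, and $Y$ is smooth at $q(z)$.

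We claim that $\Delta$ has codimension at least $2$. Let $(X,R)\in\Delta$, and let $R'\ne R$ be in the same fiber. Then $e=\Dim R/(R\cap R')$ is non-zero, and it is the dimension vector both of a quotient of $R$ and of $(R+R')/R\subset X/R$. If $\beta\quo e$, then $U$ surjects onto a general representation of dimension vector $e$ by (S4). Then $\hom(\beta,e)>0$, contradicting $\Hom(R,X/R)=0$. Dually, $e\sub\gamma$ is impossible. So $R$ and $X/R$ lie in proper closed subsets $Y(\beta-e,e)$ and $Y(e,\gamma-e)$, and the claim follows from (\ref{eq:Z}).

Suppose that $Y$ satisfies $S_2$. Then $\C[Y]$ is the intersection of its localizations at primes of height one, and hence so is the conductor of $\C[Y]\subset\C[\tilde Y]$. Thus the zero set of the conductor in $\tilde Y$, which is the preimage of the non-normal locus, has pure codimension one. But its intersection with $Z'$ contains $(X_1,U_1)$ and lies in $\Delta$, a contradiction.
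\end{proof}

Let $Q^\beta$ be the full subquiver on the support of $\beta$, and let $\tau_\beta$ be its translation.

\begin{lemma}\label{lem:setup}
Let $u$ be an obstruction and $w=\tau_\circ u$. Let $v$ be the imaginary Schur root of $Q^\beta$ with $\tau_\beta v=w$, so that $E_Q(v)=E_Q(u)$. Let $E$ be general of dimension vector $v$. Then:
\begin{itemize}
\item[(a)] $E\in\cT$ and $\tau_\beta E\in\cF$;
\item[(b)] $E$ embeds in a power of $U$;
\item[(c)] for all large $l$ we have $l\gamma-w\ge0$ and $\hom(v,l\gamma-w)=\hom(\beta,l\gamma-w)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (S1), general representations of dimension vectors $u$ and $w$ lie in $\cT$ and $\cF$, respectively. Since $\tau_\circ$ varies algebraically, there is a brick $G\in\cF$ of dimension vector $w$ with $\tau_\circ^{-1}G\in\cT$. The assertion is an open condition on $E$, so it suffices to show that $\tau_\beta^{-1}G\in\cT$.

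If this fails, the proof of Lemma \ref{lem:tors} gives a non-zero quotient $N$ of $\tau_\beta^{-1}G$ with $\Ext(N,W)=0$. Note that $\Ext(N,G)\neq0$ by (\ref{eq:AR}). Let $P\to N$ be a map from a projective representation of $Q$ generated at the sources with $\gamma_x=0$, chosen to be bijective at these sources. Let $K$ be its kernel and $\bar N$ its cokernel. We have $\Hom(P,W)=0$, and $\Ext(P/K,W)=0$ because $P/K\subset N$. So $\Hom(K,W)=0$. But $K$ is projective and its support lies in that of $W$, hence $K=0$.

The sequence $0\to P\to N\to\bar N\to0$ now gives $\Ext(\bar N,W)=0$. By Lemma \ref{lem:tors}, $\Hom(\tau_\circ^{-1}G,\bar N)=0$. Since $\bar N$ is supported on $Q^\circ$, this means $\Ext(\bar N,G)=0$. Then $\Ext(N,G)=0$, a contradiction.

(b) Let $K$ be the intersection of the kernels of all maps $E\to U$. Then $E/K$ embeds in a power of $U$, so $\Ext(E/K,U)=0$. Every map $K\to U$ thus extends to $E$, and so $\Hom(K,U)=0$. As $U$ is non-zero at all vertices of $Q^\beta$, the representation $K$ has no projective summand over $Q^\beta$. By (\ref{eq:cox}), $\eu{\beta}{\Dim\tau_\beta K}=-\eu{\Dim K}{\beta}\ge0$. Since $\tau_\beta K\subset\tau_\beta E\in\cF$, we get $\tau_\beta K=0$, so $K=0$.

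(c) The vector $w$ is supported on $Q^\circ$, so $l\gamma\geq w$ for large $l$. By (S2) we must show that $\eu{d}{l\gamma-w}\le0$ for large $l$, whenever $v\quo d$ or $\beta\quo d$. In the first case this follows from (a). In the second, let $N$ be a quotient of $U$ of dimension vector $d$. Then $\Hom(N,W)=0$, so $\eu{d}{\gamma}\le0$, and only the case of equality needs attention. In that case $\Ext(N,W)=0$, so $\Hom(E,N)=0$ by Lemma \ref{lem:tors}. Hence $-\eu{d}{w}=\eu{v}{d}\le0$.
\end{proof}

\begin{proposition}\label{prop:nonnormal}
If there is an obstruction, then for all large $n$ the variety $Y(n\beta,n\gamma)$ is not unibranch and does not satisfy $S_2$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{lem:setup}. Fix $l$ as in (c), take $E$ general, and put $G=\tau_\beta E$. Choose an embedding $E\subset U^k$, and a representation $C$ of dimension vector $l\gamma-w$ with $\Hom(U\oplus E,C)=0$.

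We have $\Hom(E,G)=\Ext(E,E)^*\ne0$. Let $J=E/K\subset G$ be the image of a non-zero map of minimal rank. Then $J$ is a brick, since a non-zero non-invertible endomorphism of $J$ would give a smaller image. By (S1), $\Ext(K,J)=0$. If $J$ were rigid, we would get $\Ext(E,J)=0$, and then $\Hom(J,G)=0$ by (\ref{eq:AR}). So $J$ is not rigid.

Write $G$ in block triangular form, and replace the block $J$ by a general $J'$ of the same dimension vector. We obtain an exact sequence $0\to J'\to G'\to G/J\to0$. Here $G'\in\cF$ by openness, and $\Hom(J,J')=0$ by Lemma \ref{lem:brick}.

Take a class in $\Ext(U^b,K)$ whose components span $\Ext(U,K)$, and push it out along $K\subset E$. Take a class in $\Ext(G/J,W^c)$ whose components span $\Ext(G/J,W)$, and pull it back along $G'\to G/J$. This gives exact sequences
\[0\to E\to\tilde E\to U^b\to0,\qquad 0\to W^c\to\tilde G\to G'\to0,\]
where $J$ is a quotient of $\tilde E$ and $J'$ is a subrepresentation of $\tilde G$.

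We claim that $\Hom(\tilde E,\tilde G)=0$. A morphism $\Psi:\tilde E\to\tilde G$ induces $\psi:E\to G'$. Since $\psi$ extends to $\tilde E$, the map $\Ext(U,K)\to\Ext(U,G')$ induced by $\psi|_K$ is zero. By (\ref{eq:AR}), every map $G'\to\tau U$ vanishes on $\psi(K)$. Hence $\psi(K)=0$ by Lemma \ref{lem:tors}. Dually, since $\psi$ lifts to $\tilde G$ and $E\in\cT$, the composition $E\to G'\to G/J$ is zero. So $\psi$ comes from a map $J\to J'$, and $\psi=0$. As $\Hom(E,W)$, $\Hom(U,G')$ and $\Hom(U,W)$ all vanish, we get $\Psi=0$.

For $n\ge\max(k+b,\,l+c)$ put
\[U_1=\tilde E\oplus U^k/E\oplus U^{n-k-b},\qquad W_1=\tilde G\oplus C\oplus W^{n-l-c}.\]
These have dimension vectors $n\beta$ and $n\gamma$. We have $\Hom(U,W_1)=0$ and $\Hom(E,C\oplus W)=0$. Together with the claim, this gives $\Hom(U_1,W_1)=0$. Now apply Lemma \ref{lem:branch} to $(n\beta,n\gamma)$, using $J$ and $J'$.
\end{proof}

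The next proof uses Grassmannians of general representations; see \cite{fei2} for a recent study of these varieties.

\begin{proposition}\label{prop:CY}
Let $u$ be an obstruction with $i=-E_Q(u)>0$. Then $H^i(Z,\orb_Z)\ne0$ for $Z=Z(Q,n\beta\subset n\alpha)$ and all large $n$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{lem:setup}. For large $n$ there is a quotient $M$ of $U^n$ with dimension vector $n\beta-v$. There is also a representation $C$ of dimension vector $n\gamma-w$ with $\Hom(U\oplus E,C)=0$ for general $E$.

Lemma \ref{lem:brick} and (\ref{eq:AR}) give $\ext(v,w)=0$. Let $X'$ be general of dimension vector $v+w$. Its subrepresentations of dimension vector $v$ form a non-empty smooth projective scheme of pure dimension $\eu{v}{w}=i$. This scheme is the zero scheme in $\Gr(v,v+w)$ of a section of $\bigoplus_a\cR_{ta}^*\otimes\cQ_{ha}$. By adjunction its canonical bundle is the restriction of
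\[\bigotimes_{x\in Q_0^\beta}(\det\cR_x)^{\eu{\epsilon_x}{w}+\eu{v}{\epsilon_x}},\]
which is trivial by (\ref{eq:cox}). By (S4) it has a point $R$ with $\Hom(R,C)=0$ and $X'/R\in\cF$. Let $\Gamma$ be the connected component of $R$.

Put $X=X'\oplus M\oplus C$. Adding $M$ to a subrepresentation embeds $\Gamma$ in the fiber $\Phi=q^{-1}(X)$. The tangent space of $\Phi$ at $R\oplus M$ is
\[\Hom(R\oplus M,\ X'/R\oplus C)=\Hom(R,X'/R),\]
which has dimension $i$. So $\Gamma$ is an irreducible component of $\Phi$. Its intersection $D$ with the union of the other components has dimension less than $i$.

Let $\theta$ be a non-zero holomorphic $i$-form on $\Gamma$. Its class lies in the $i$th step of the Hodge filtration, and this step vanishes on $H^i(D,\C)$ by \cite[Th\'eor\`eme 8.2.4]{deligne}. So the class of $\theta$ restricts to zero on $D$, and the same holds for its complex conjugate $\bar\theta$. By the Mayer--Vietoris sequence, the class of $\bar\theta$ extends to $\Phi$. It has non-zero image in $H^i(\Gamma,\orb_\Gamma)$. In the analytic topology, the map $H^i(\Phi,\C)\to H^i(\Gamma,\orb_\Gamma)$ factors as
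\[H^i(\Phi,\C)=(R^iq_*\C)_X\longrightarrow(R^iq_*\orb_Z)_X\longrightarrow H^i(\Gamma,\orb_\Gamma).\]
Hence $R^iq_*\orb_Z\ne0$. By GAGA the same holds algebraically.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:tri}
Let $Q$ be any quiver and $V$ a 1-step representation. Write $\overline{\orb}_V=Y(\beta,\gamma)$ with $(\beta,\gamma)$ reduced, and let $F_\bullet$ be the complex attached to $(n\beta,n\gamma)$.
\begin{itemize}
\item[(a)] If there is no obstruction, then for every $n\geq1$ the variety $\overline{\orb}_{V^n}$ is normal with rational singularities, and $F_\bullet$ is the minimal free resolution of its coordinate ring. If there is an obstruction, then for all large $n$ it is neither unibranch nor Cohen--Macaulay.
\item[(b)] If all obstructions are isotropic, then for every $n\geq1$ the normalization of $\overline{\orb}_{V^n}$ has rational singularities, and $F_\bullet$ is the minimal free resolution of its coordinate ring. Otherwise, for all large $n$ the normalization does not have rational singularities, and $F_i\ne0$ for some $i<0$.
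\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:red}, $\overline{\orb}_{V^n}=Y(n\beta,n\gamma)$, and $q$ is a resolution of its singularities. If there is no obstruction, then Proposition \ref{prop:obs} shows that Theorem \ref{thm:test}(a) applies to $(n\beta,n\gamma)$. The converse is Proposition \ref{prop:nonnormal}.

If all obstructions are isotropic, then all admissible vectors have $E_Q(s)\ge0$ by Proposition \ref{prop:obs}. We conclude by Theorem \ref{thm:test}(b) and Lemma \ref{lem:basic}(a). The converse is Proposition \ref{prop:CY}.
\end{proof}

The same proof applies to the varieties $Y(n\beta,n\gamma)$ of any reduced pair, whether or not they have a dense orbit.

\begin{corollary}\label{cor:equiv}
Let $V$ be a 1-step representation of any quiver. Consider the properties of being unibranch, being normal, being Cohen--Macaulay, and having rational singularities. If one of them holds for all $\overline{\orb}_{V^n}$, then so do the other three.
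\end{corollary}

\section{Special cases and examples}\label{sec:ex}

Let $\overline{\orb}_V=Y(\beta,\gamma)$ with $(\beta,\gamma)$ reduced. By Proposition \ref{prop:red}, $V^n$ has a unique subrepresentation of dimension vector $n\beta$. It is isomorphic to $U^n$, with quotient $W^n$. The natural surjection
\begin{equation}\label{eq:iso}
\Ext(V^n,V^n)\longrightarrow\Ext(U^n,W^n)
\end{equation}
is bijective, because the dimension of either side is the codimension of $\overline{\orb}_{V^n}$.

\begin{proposition}\label{prop:intr}
Suppose that $Q^\circ=Q$. Then the obstructions are the dimension vectors of the non-rigid bricks that are images of morphisms $\tau^{-1}V^n\to V^n$, for $n\ge1$.
\end{proposition}

\begin{proof}
By (\ref{eq:AR}) and (\ref{eq:iso}), the images of maps $\tau^{-1}V^n\to V^n$ are the images of maps $\tau^{-1}W^n\to U^n$. As $n$ varies, these are the $E\in\cT$ that embed in a power of $U$. For such $E$ we have $\tau E\in\cF$, since $\tau$ is left exact. So if $E$ is a non-rigid brick, then $\Dim E$ is an obstruction. The converse is Lemma \ref{lem:setup}(a),(b).
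\end{proof}

Let $N_1,\dots,N_r$ be the distinct indecomposable summands of a representation $V$. The \emph{Ext-quiver} of $V$ has vertices $1,\dots,r$, and $\dim\Ext(N_i,N_j)$ arrows from $i$ to $j$.

\begin{corollary}\label{cor:ext}
Let $V$ be a representation of any quiver. Suppose that its Ext-quiver is a disjoint union of Dynkin quivers in which every vertex is a source or a sink. Then $V$ is 1-step and has no obstruction. In particular, $\overline{\orb}_V$ is normal with rational singularities.
\end{corollary}

\begin{proof}
Separating the sources from the other vertices, write $V=N\oplus M$ with $M,N$ rigid and $\Ext(M,N)=0$. Then $V$ is 1-step by \cite[Proposition 1.3]{LW}. Choose a reduced pair for $V$. By Gabriel's theorem, $\Aut(V^n)$ has finitely many orbits on $\Ext(V^n,V^n)^*$. It preserves $U^n$, so by (\ref{eq:iso}) the group $\Aut(U^n)\times\Aut(W^n)$ has finitely many orbits on $\Ext(U^n,W^n)^*$. This remains true after deleting arrows as in Section \ref{sec:quiv}, since the groups can only grow. By (\ref{eq:AR}), for each $n$ the maps $\tau^{-1}W^n\to U^n$ have finitely many images up to isomorphism.

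Suppose there is an obstruction. By Lemma \ref{lem:setup}, a general $E$ of dimension vector $v$ is such an image, and one can take $n=\sum_xv_x$. But $v$ is an imaginary root, so these $E$ fall into infinitely many isomorphism classes, a contradiction.
\end{proof}

For example, let $T$ be a rigid representation that is stable in the sense of Riedtmann and Schofield \cite{open}. Each irreducible component of the complement of $\orb_T$ is the orbit closure of a representation whose Ext-quiver has exactly one arrow, which is not a loop (see the proof of \cite[Proposition 1.4]{LW}). So these components have rational singularities for every quiver. This was proved for Dynkin quivers in \cite{LW}; earlier results in codimension one, for tame quivers, are in \cite{lol}.

For extended Dynkin quivers there is no need to pass to powers.

\begin{theorem}\label{thm:tame}
Let $Q$ be an extended Dynkin quiver with minimal imaginary root $\delta$, and let $\overline{\orb}_V=Y(\beta,\gamma)$ with $(\beta,\gamma)$ reduced. If $\delta\sub\beta$ and $\gamma\quo\delta$, then $\overline{\orb}_V$ is neither unibranch nor Cohen--Macaulay. In all other cases it is normal with rational singularities, and $F_\bullet$ is the minimal free resolution of its coordinate ring.
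\end{theorem}

\begin{proof}
An admissible $s$ with $E_Q(s)\le0$ is a multiple of $\delta$. If one exists, then $Q^\circ=Q$, and (B) gives $\gamma\quo s\quo\delta$. So Theorem \ref{thm:test}(a) applies unless $\gamma\quo\delta$. Applying this to the opposite quiver and the pair $(\gamma,\beta)$, we get the same conclusion unless $\delta\sub\beta$.

Suppose that $\delta\sub\beta$ and $\gamma\quo\delta$. Then $Q=Q^\circ$ has no oriented cycles. A general representation $H$ of dimension vector $\delta$ is a non-rigid brick with $\tau H\cong H$. By (\ref{eq:AR}), $\hom(\beta-\delta,\delta)=\hom(\delta,\gamma-\delta)=0$, and $\hom(\delta,\delta)=0$ by Lemma \ref{lem:brick}. Also $\hom(\beta-\delta,\gamma-\delta)=0$, since a quotient of $U$ has no non-zero map to a subrepresentation of $W$. Take $H,M,H',C$ general of dimension vectors $\delta,\beta-\delta,\delta,\gamma-\delta$. Then Lemma \ref{lem:branch} applies to $U_1=H\oplus M$ and $W_1=H'\oplus C$.
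\end{proof}

\begin{example}
Let $Q$ have two vertices and $m\ge2$ arrows from the first to the second. Let $V=U\oplus W$, where $U$ is injective of dimension vector $(m,1)$ and $W$ is projective of dimension vector $(1,m)$. Then $u=(1,m-1)$ is an obstruction, with $\tau u=(m-1,1)$ and $E_Q(u)=2-m$. For $m=2$ this is Zwara's representation \cite{zwara}. For $m\ge3$ and large $n$, even the normalization of $\overline{\orb}_{V^n}$ fails to have rational singularities.
\end{example}

The last two examples show that powers cannot be omitted from Theorem \ref{thm:tri} or from Corollary \ref{cor:equiv}.

\begin{example}
Let $Q$ be of type $\widetilde{\mathbb{D}}_4$, with all arrows pointing to the center. Let $U$ be the injective at the center, $W$ the sum of the projectives at the four other vertices, and $V=U\oplus W$. Here $\beta=(1;1,1,1,1)$ and $\delta=(2;1,1,1,1)$. We have $\delta\not\le\beta$, while $\delta\sub2\beta$ and $2\gamma\quo\delta$. By Theorem \ref{thm:tame}, $\overline{\orb}_V$ has rational singularities and $\overline{\orb}_{V^2}$ is not normal.
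\end{example}

\begin{example}\label{ex:normal}
We construct a 1-step orbit closure that is normal but not Cohen--Macaulay. Let $Q$ have vertices $1,2,3,4$, one arrow $\phi:1\to2$, three arrows $X_1,X_2,X_3:2\to3$, and one arrow $\psi:3\to4$. For large $l$ put
\[\beta=(l,\,l,\,3l-1,\,0),\qquad\gamma=(0,8,3,3),\qquad Y=Y(\beta,\gamma).\]

First we check that $Y$ is an orbit closure. Let $P$ be the representation of dimension vector $(1,1,3,0)$ generated at vertex $1$. A general representation $U$ of dimension vector $\beta$ is the quotient of $P^l$ by a general line in $\C^l\otimes\C^3$. Such lines form a single $\GL(l)$-orbit. So $U$ is rigid, and $U=U_0\oplus P^{l-3}$ with $\Dim U_0=(3,3,8,0)$. The dual of $U_0$, with the vertices reversed, is a rigid representation $W$ of dimension vector $\gamma$. We have $\Hom(U,W)=0$, since $U$ is generated at vertex $1$.

Assume $l-3\ge\dim\Ext(W,P)$, and take $\varepsilon\in\Ext(W,P^{l-3})\subset\Ext(W,U)$ whose components span $\Ext(W,P)$. As $U$ is a quotient of $P^l$, we have $\End(U)\varepsilon=\Ext(W,U)$. So $\Aut(U)$ has a dense orbit on $\Ext(W,U)$. By (\ref{eq:Z}), $Z$ and $Y$ have dense orbits.

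Let $\mathcal{C}\subset\Rep(Q,\alpha)$ be the scheme defined by the $9l$ equations $\psi X_k\phi=0$, $k=1,2,3$. Its stratum where $\rank\phi=l-i$ and $\rank\psi=3-j$ is irreducible, of codimension
\[i(8+i)+j(3l-1+j)+3(l-i)(3-j)=9l+i(i-1)+j(j-1)+3ij\]
in $\Rep(Q,\alpha)$. So $\mathcal{C}$ is a complete intersection with three components, given by $(i,j)=(0,0),(1,0),(0,1)$. They are
\[Y,\qquad Y_1=Y(\beta-\epsilon_2,\gamma+\epsilon_2),\qquad Y_2=Y(\beta+\epsilon_3,\gamma-\epsilon_3).\]
The closed set $D\subset\mathcal{C}$ where $i,j\ge1$ has codimension $3$ in $\mathcal{C}$, and it contains $Y_1\cap Y_2$.

Where $\psi$ is surjective, consider the smooth map that sends a representation to $(M,\phi)$, where $M=(\psi X_k)_k$ is a $9\times(l+8)$ matrix. There $\mathcal{C}$ is the preimage of the generically reduced scheme $\{M\phi=0\}$. Also $Y$ is the preimage of the variety $\{M\phi=0,\ \rank M\le8\}$, which is a 1-step orbit closure of type $\mathbb{A}_3$ and hence normal. The dual description holds where $\phi$ is injective. Thus $\mathcal{C}$ is reduced, and $Y\setminus D$ is normal.

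We have $\eu{\beta-\epsilon_2}{\epsilon_3}=2$. So for the pair defining $Y_1$, condition (A) with $d=\epsilon_3$ excludes every $s$ with $s_3>0$. All admissible vectors are then multiples of $\epsilon_2$, and $Y_1$ is Cohen--Macaulay by Theorem \ref{thm:test}. Dually, $\eu{\epsilon_2}{\gamma-\epsilon_3}=2$ shows that $Y_2$ is Cohen--Macaulay.

The variety $Y$ is linked by $\mathcal{C}$ to $Y_1\cup Y_2$, so its ideal in $\C[\mathcal{C}]$ is the canonical module of $Y_1\cup Y_2$. Since $Y_1\cap Y_2$ has codimension at least $2$, this module is the direct sum of the canonical modules of $Y_1$ and $Y_2$. In particular it is maximal Cohen--Macaulay. Hence every local ring of $Y$ has depth at least its dimension minus one, which is at least $2$ at the points of $D$. By Serre's criterion, $Y$ is normal.

On the other hand, $Y_1$ and $Y_2$ meet, and only in codimension at least $3$. So $Y_1\cup Y_2$ is not Cohen--Macaulay, by Hartshorne's connectedness theorem \cite{hart}. Linkage preserves the Cohen--Macaulay property \cite{ps}, and therefore $Y$ is not Cohen--Macaulay.
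\end{example}

\begin{thebibliography}{99}

\bibitem{elements}
I.~Assem, D.~Simson, and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts, vol.~65, Cambridge University Press, 2006.

\bibitem{bs}
A.~Berenstein and R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. \textbf{13} (2000), 433--466.

\bibitem{orb1}
G.~Bobi\'nski and G.~Zwara, \emph{Normality of orbit closures for Dynkin quivers of type $\mathbb{A}_n$}, Manuscripta Math. \textbf{105} (2001), 103--109.

\bibitem{orb2}
G.~Bobi\'nski and G.~Zwara, \emph{Schubert varieties and representations of Dynkin quivers}, Colloq. Math. \textbf{94} (2002), 285--309.

\bibitem{chindris}
C.~Chindris, \emph{On orbit closures for infinite type quivers}, arXiv:0709.3613.

\bibitem{craw}
A.~Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. \textbf{156} (2011), 469--500.

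\bibitem{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{fei}
J.~Fei, \emph{On some quiver determinantal varieties}, arXiv:1405.6468.

\bibitem{fei2}
J.~Fei, \emph{Flag varieties of general quiver representations: characteristic classes and semi-invariants}, arXiv:2607.12458.

\bibitem{hart}
R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{heck}
G.~J. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. \textbf{67} (1982), 333--356.

\bibitem{kac}
V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra \textbf{78} (1982), 141--162.

\bibitem{king}
A.~D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

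\bibitem{kovacs}
S.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{lol}
A.~C. L\H{o}rincz, \emph{Singularities of zero sets of semi-invariants for quivers}, J. Commut. Algebra \textbf{13} (2021), 361--380.

\bibitem{LW}
A.~C. L\H{o}rincz and J.~Weyman, \emph{Free resolutions of orbit closures of Dynkin quivers}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2715--2734. Numbering as in arXiv:1801.00193.

\bibitem{ps}
C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{open}
C.~Riedtmann and A.~Schofield, \emph{On open orbits and their complements}, J. Algebra \textbf{130} (1990), 388--411.

\bibitem{scho}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{sutar}
K.~Sutar, \emph{Orbit closures of source-sink Dynkin quivers}, Int. Math. Res. Not. \textbf{2015} (2015), 3423--3444.

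\bibitem{jerzy}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics, vol.~149, Cambridge University Press, 2003.

\bibitem{zwara}
G.~Zwara, \emph{An orbit closure for a representation of the Kronecker quiver with bad singularities}, Colloq. Math. \textbf{97} (2003), 81--86.

\bibitem{expo}
G.~Zwara, \emph{Singularities of orbit closures in module varieties}, Representations of Algebras and Related Topics, EMS Series of Congress Reports, European Mathematical Society, 2011, pp.~661--725.

\end{thebibliography}

\end{document}
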